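\documentclass[12pt]{article}
\usepackage[top=3cm,right=3cm,left=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Nonlocal symmetries and Lax pairs of a two-dimensional generalized Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All local and nonlocal symmetries of a two-dimensional generalized Burgers equation with nine arbitrary analytic coefficients are determined. In any differential covering, a symmetry is either a Lie point symmetry or the unconstrained solution of the linearized equation, which every equation possesses. The cosymmetries are classified in the same generality, and every Lax pair of Zakharov--Shabat form is shown to be infinitesimally gauge trivial. In these senses no equation of the class is integrable, as G\"ung\"or expected from the absence of Virasoro point symmetries.
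\end{abstract}

\section{Introduction}

In Ref.~\cite{G} G\"ung\"or studied the Lie point symmetries of the generalized Burgers equation
\begin{equation}\label{GB}
\begin{split}
&(u_t+p(t)uu_x+q(t)u_{xx})_x+\sigma(y,t)u_{yy}+a(y,t)u_y+b(y,t)u_{xy}\\
&\quad+c(y,t)u_{xx}+e(y,t)u_x+f(y,t)u+h(y,t)=0,\qquad pq\sigma\ne0 .
\end{split}
\end{equation}
He listed the cases with an infinite-dimensional point symmetry algebra and found that a Virasoro algebra never occurs. In the analogous class of KP equations, a Virasoro algebra singles out the equations equivalent to KP itself \cite{GW}. He therefore took his result as evidence that no choice of coefficients makes \eqref{GB} integrable.

The purpose of this article is to prove that expectation. Point symmetries cannot settle it, since there are integrable equations in $2+1$ dimensions without a Virasoro algebra \cite{SL}. Nor is it enough to exclude local higher symmetries, because the higher symmetries of KP and its relatives are nonlocal \cite{MY}. We therefore admit symmetries of any order, with any analytic dependence on $t,x,y$, on the derivatives of $u$ and on arbitrary nonlocal variables. For all coefficients in \eqref{GB} we obtain the following.
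\begin{itemize}
\item A solution of the linearized equation that obeys any further differential constraint is a point symmetry (Theorem \ref{T1}).
\item A solution of the adjoint equation that obeys any further differential constraint is affine in $x$ (Theorem \ref{T2}).
\item The variation of any pseudopotential is a local expression in the variation of the second $x$-potential of $u$ (Theorem \ref{T3}). As a result, Lax pairs are infinitesimally gauge trivial (Theorem \ref{T4}).
\end{itemize}

The work known to us that followed \cite{G} concerns point symmetries, local conservation laws and the Painlev\'e test. Point symmetries were classified completely in \cite{GO} when only $p(t)$, $q(t)$ and $\sigma(t)$ are present. Symmetries and local conservation laws of a class of two-dimensional variable coefficient Burgers equations were classified in \cite{IST}. Virasoro and Kac--Moody symmetries and the Painlev\'e test for KdV--Burgers generalizations were treated in \cite{BGO}. Multipliers of the Khokhlov--Zabolotskaya--Kuznetsov equation in several geometries were computed in \cite{HN}.

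Two ideas are taken from earlier work. The first is that three-wave resonances obstruct integrability. It is due to Zakharov and Schulman \cite{ZS} and underlies the perturbative symmetry approach \cite{MN,MNW}, where one expands about $u=0$ with constant coefficients and a prescribed kind of nonlocality. Here the expansion is about a generic solution, the coefficients vary, and the form of the nonlocality is derived. The second idea is that a Lax pair produces a solution of the adjoint equation, as squared eigenfunctions and Marvan's characteristic element \cite{Ma} do. We obtain it for general pseudopotentials by duality of $\cD$-modules.

Section 2 fixes the canonical form and the notion of a nonlocal symmetry. Section 3 derives two determining equations for its Fr\'echet derivative, and Section 4 solves them. Section 5 deals with cosymmetries and pseudopotentials. Section 6 applies the results to Lax pairs and to Virasoro algebras.

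\section{The canonical equation and its coverings}

All considerations are local, and the coefficients are real analytic. By \cite[Section 2]{G}, a point transformation
\[
u=R(t)\tilde u+S(y,t),\quad \tilde x=x+\beta(y,t),\quad \tilde y=Y(y,t),\quad \tilde t=T(t)
\]
takes \eqref{GB} to the canonical generalized Burgers (CGB) equation
\begin{equation}\label{CGB}
\begin{gathered}
\cL_0u+\tfrac12D_x^2(u^2)=0,\\
\cL_0=D_tD_x+D_x^3+\eps D_y^2+aD_y+bD_xD_y+cD_x^2+f,
\end{gathered}
\end{equation}
where $\eps=\pm1$ and $a,b,c,f$ are functions of $(y,t)$. Symmetries, cosymmetries and coverings are carried along by this transformation, so it suffices to treat \eqref{CGB}. Its linearization and the formal adjoint are
\[
\cL=\cL_0+D_x^2\circ u,\qquad \cL^\dagger=\cL_0^\dagger+uD_x^2 .
\]

Let $\cJ$ be the set of multi-indices $J$ for which $D^J=D_t^iD_x^jD_y^r$ has $r\le1$. Since \eqref{CGB} can be solved for $u_{yy}$, the variables $t,x,y$ and $D^Ju$, $J\in\cJ$, are coordinates on its infinite prolongation. Functions of them are called \emph{local}.

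A \emph{covering} \cite{KV} adds at most countably many coordinates $z_i$ and extends the total derivatives $D_t,D_x,D_y$ to commuting derivations. By a function on the covering we mean a germ, at a fixed point, of a meromorphic function of finitely many coordinates. These functions form a field $K$. Subscripts $t,x,y$ denote total derivatives. A \emph{symmetry} is a solution $\varphi\in K$ of $\cL\varphi=0$. This is the widest of the usual definitions, and such a $\varphi$ is often called a shadow. A \emph{cosymmetry} is a solution $\psi\in K$ of $\cL^\dagger\psi=0$.

Put $\cD_K=K[D_t,D_x,D_y]$. An operator is called \emph{spatial} if it does not contain $D_t$. Let $d$ be the differential with $t,x,y$ held fixed, and let $\Omega$ be the $K$-span of $dK$. Total derivatives act on $\Omega$ and commute with $d$. The differentials of local functions span the submodule
\[
\Omega_0=\cD_K\,du\cong\cD_K/\cD_K\cL .
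\]

For $g\in K$ let $r_g(n)$ be the dimension of the span of the forms $D^Jdg$, $|J|\le n$, in $\Omega/\Omega_0$. It counts the derivatives of $g$ of order at most $n$ that remain functionally independent when $u$ is given. We call $g$ \emph{tame} if $r_g(n)=O(n)$. Informally, $g$ is then determined by $u$ up to arbitrary functions of one variable; this is differential type at most one in Kolchin's terminology \cite{K}.

Local functions are tame. So are the wave functions of Lax pairs. More generally, so is any finite set of pseudopotentials $z$ defined by compatible equations that express $z_y$ and $z_t$ through $z,z_x,z_{xx},\dots$ and tame functions.

A symmetry or cosymmetry $g$ is called \emph{free} if the forms $D^Jdg$, $J\in\cJ$, are linearly independent modulo $\Omega_0$. This means that $g$ satisfies no differential relation other than the consequences of its own linear equation. Every equation has a free symmetry, obtained by adjoining a new unknown subject only to $\cL\varphi=0$. Its existence says nothing about the equation.

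\begin{lem}\label{L1}
\begin{enumerate}
\item[(i)] The tame functions form a field $F$, closed under total derivatives.
\item[(ii)] Differentials of tame functions that are linearly dependent over $K$ are linearly dependent over $F$.
\item[(iii)] Every symmetry or cosymmetry $g$ is either free or tame.
\item[(iv)] Such a $g$ is tame if $P\,dg$ lies in the $K$-span of $dF$ for some nonzero spatial $P\in\cD_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $dg$ is a $K$-linear combination of $dg_1,\dots,dg_m$, then $r_g\le\sum r_{g_i}$. Also $r_{Dg}(n)\le r_g(n+1)$ for each total derivative $D$.

(ii) Take a minimal relation $dg_0=\sum_{i=1}^mc_i\,dg_i$, with $dg_1,\dots,dg_m$ independent. Then $\sum dc_i\wedge dg_i=0$, so each $dc_i$ lies in the span of $dg_1,\dots,dg_m$. By the inequality in (i), $c_i$ is tame.

(iii) Let $\Lambda g=0$, where $\Lambda$ is $\cL$ or $\cL^\dagger$. Then $\Lambda\,dg\in\Omega_0$, so $(\cD_Kdg+\Omega_0)/\Omega_0$ is a quotient of $\cD_K/\cD_K\Lambda$. It is a proper quotient unless $g$ is free. Give $D_t,D_x,D_y$ the weights $4,2,3$. The graded module associated with $\cD_K/\cD_K\Lambda$ is
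\[
K[m,k,l]/(mk\pm k^3+\eps l^2),
\]
an integral domain of Krull dimension two. Its quotient by a nonzero ideal has dimension at most one. Hence a proper quotient of $\cD_K/\cD_K\Lambda$ has at most linear growth.

(iv) Every nonzero element of $\cD_K\Lambda$ contains $D_t$. If $g$ were free, all the forms $D_x^iD_y^jP\,dg$ would therefore be independent modulo $\Omega_0$. By hypothesis, those with $i+j\le n$ span a space of dimension $O(n)$ modulo $\Omega_0$. So $g$ is not free, and (iii) applies.
\end{proof}

From now on we work over $F$ and put
\[
\cD=F[D_t,D_x,D_y],\qquad \cS=F[D_x,D_y].
\]
These rings are Noetherian domains. In particular $\cS$ has a skew field of fractions $\cQ$, and any finite subset of $\cQ$ has a common left denominator.

\section{Determining equations for the nonlocal symmetries}

\subsection{Fr\'echet derivatives}
Let $\bk=(k,l)$, where $k$ has weight $2$, $l$ has weight $3$, and elements of $F$ have weight $0$. Let $\Psi$ be the set of formal series $A=\sum_{j\le N}A_j$ with $A_j\in F(k,l)$ homogeneous of weight $j$. We multiply them as pseudodifferential symbols,
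\begin{equation}\label{comp}
A\circ C=\sum_\alpha\frac1{\alpha!}\,\partial_\bk^\alpha A\;D^\alpha C ,
\end{equation}
where $D^\alpha=D_x^{\alpha_1}D_y^{\alpha_2}$ acts on the coefficients. The leading term of a product is the product of the leading terms, and $\Psi$ is a skew field. It contains $\cS$, with $D_x=k$ and $D_y=l$, and hence contains $\cQ$.

Write $\cL=D_xD_t+\cL_{\rm sp}$ and put $H=-D_x^{-1}\circ\cL_{\rm sp}$. The leading term of $H$ is
\begin{equation}\label{omega}
\omega=-k^2-\eps l^2/k ,
\end{equation}
of weight $4$. It does not involve $u,a,b,c$ or $f$, which is why the coefficients can be left arbitrary.

We make $\Psi$ a left $\cD$-module by letting spatial operators act by \eqref{comp} and setting
\[
D_t\cdot A=A_t+A\circ H .
\]
Then $\cL\cdot1=0$. The symbols $D^J\cdot1$, $J\in\cJ$, have the linearly independent leading terms $\omega^ik^jl^r$. Thus the annihilator of $1$ is exactly $\cD\cL$, and
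\begin{equation}\label{iso}
\cD\,du\cong\cD\cdot1\subset\cQ .
\end{equation}

Let $g\in F$. By tameness and Lemma \ref{L1}(ii), some nonzero operator in $\cS$ sends $dg$ into $\cD\,du$. Clearing a denominator in \eqref{iso}, we obtain
\begin{equation}\label{PQ}
P\,dg=Q\,du,\qquad P,Q\in\cS,\quad P\ne0 .
\end{equation}
Thus the $F$-span $\cT$ of $dF$ is a torsion $\cS$-module modulo the free submodule $\cS\,du$. The map $Q\,du\mapsto Q$ therefore extends uniquely to an $\cS$-linear map $\cT\to\cQ$, written $\vartheta\mapsto\vartheta_*$. On $\cD\,du$ it is the isomorphism \eqref{iso}.

This map also commutes with $D_t$. Indeed, applying $D_t$ to $P\vartheta=Q\,du$ gives
\[
P_t\circ\vartheta_*+P\circ(D_t\vartheta)_*=D_t\cdot(P\circ\vartheta_*)=P_t\circ\vartheta_*+P\circ(D_t\cdot\vartheta_*).
\]

We call $g_*=(dg)_*=P^{-1}\circ Q$ the \emph{Fr\'echet derivative} of $g$. The map $g\mapsto g_*$ is a derivation, $u_*=1$, and $(Dg)_*=D\cdot g_*$ for every total derivative $D$. In particular, $g_*=0$ whenever a power of $D_x$ annihilates $g$.

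\subsection{The first and second variations}
Let $g$ be a tame symmetry or cosymmetry, and put $A=g_*$. Differentiating $\Lambda g=0$ gives the first determining equation
\begin{equation}\label{det1}
\Lambda\cdot A+G=0,
\end{equation}
where $(\Lambda,G)=(\cL,\,D_x^2\circ\varphi)$ for $g=\varphi$, and $(\Lambda,G)=(\cL^\dagger,\,\psi_{xx})$ for $g=\psi$.

The second equation involves symbols in two variables $\bk_1,\bk_2$. Put $\bk_3=\bk_1+\bk_2$. Let $\Psi_2$ be the set of formal series, with weights bounded above, of jointly homogeneous rational functions of $\bk_1,\bk_2$ over $F$, subject to one restriction:
\begin{quote}
every denominator is a product of polynomials, each of which depends on only one of $\bk_1,\bk_2,\bk_3$.
\end{quote}
For $A,C\in\Psi$ and $B\in\Psi_2$ define
\begin{gather*}
A\otimes C=A(\bk_1)C(\bk_2),\qquad
A\cdot B=\sum_\alpha\frac1{\alpha!}(\partial_\bk^\alpha A)(\bk_3)\,D^\alpha B,\\
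D_t\cdot B=B_t+B\circ_1H+B\circ_2H .
\end{gather*}
Here $\circ_i$ is the product \eqref{comp} in the variable $\bk_i$, the other variable being a parameter. These operations respect the restriction on denominators.

The action of $\Psi$ is \eqref{comp} in $\bk_3$, with $\bk_1$ as a parameter, so $\Psi_2$ is a left $\Psi$-module. By the Leibniz rule, $D_x\cdot B=k_3B+B_x$ and $D_y\cdot B=l_3B+B_y$ commute with $B\mapsto B\circ_iH$. Hence $\Psi_2$ is also a left $\cD$-module. We have $C\cdot(1\otimes1)=C(\bk_3)$, and for each total derivative
\begin{equation}\label{leib}
D\cdot(A\otimes C)=(D\cdot A)\otimes C+A\otimes(D\cdot C).
\end{equation}

For $R=\sum r_JD^J\in\cD$ define the variation
\[
R'(A)=\sum(r_J)_*\otimes(D^J\cdot A)\in\Psi_2 .
\]
It obeys the product rule
\begin{equation}\label{prod}
(R_1R_2)'(A)=R_1'(R_2\cdot A)+R_1\cdot R_2'(A).
\end{equation}
For $R_1\in F$ this is the derivation property of $g\mapsto g_*$. For a total derivative it is \eqref{leib}. The general case follows by induction. For example, $\cL'(A)=D_x^2\cdot(1\otimes A)$.

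\begin{lem}\label{L2}
There is a $B\in\Psi_2$ such that
\begin{equation}\label{det2}
\Lambda\cdot B+\Lambda'(A)+G'(1)=(D_x\circ A\circ D_x)(\bk_3).
\end{equation}
\end{lem}

\begin{proof}
Write $\Lambda=D_xD_t+\Lambda_{\rm sp}$ and $A=P^{-1}Q$, as in \eqref{PQ}. Choose a nonzero $V\in\cS$ such that the elements
\[
U_1=VD_xP^{-1},\quad U_0=V(\Lambda_{\rm sp}-D_xP^{-1}P_t)P^{-1},\quad W=VD_xAD_x^{-1}
\]
of $\cQ$ all lie in $\cS$. With $U=U_1D_t+U_0$ we have, in $\cD$,
\begin{equation}\label{syz}
UP=V\Lambda,\qquad UQ+VG=W\cL .
\end{equation}
The first identity is immediate. In the second, the difference of the two sides is spatial because $U_1Q=WD_x$. It annihilates $1$ by \eqref{det1}, so it is zero.

Apply \eqref{prod} to \eqref{syz}, evaluating the first identity on $A$ and the second on $1$. This gives
\begin{align*}
U'(Q)+U\cdot P'(A)&=-V'(G)+V\cdot\Lambda'(A),\\
U'(Q)+U\cdot Q'(1)+V'(G)+V\cdot G'(1)&=W\cdot\cL'(1).
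\end{align*}
Put $B=P^{-1}\cdot\bigl(Q'(1)-P'(A)\bigr)$. Subtracting and using $UP=V\Lambda$, we find
\[
V\cdot\bigl(\Lambda\cdot B+\Lambda'(A)+G'(1)\bigr)=WD_x^2\cdot(1\otimes1).
\]
Acting with $V^{-1}$ yields \eqref{det2}.
\end{proof}

\subsection{The resonances}
Let $B\ne0$ have leading term $B_0$, and put $\Delta=k_1l_2-k_2l_1$. From \eqref{omega},
\[
\omega(\bk_1)+\omega(\bk_2)-\omega(\bk_3)=2k_1k_2-\frac{\eps\Delta^2}{k_1k_2k_3}.
\]
Hence the leading terms of $\cL\cdot B$ and $\cL^\dagger\cdot B$ are $\rho B_0/(k_1k_2)$ and $\rho^\dagger B_0/(k_1k_2)$, where
\begin{equation}\label{rho}
\rho=2k_1^2k_2^2k_3-\eps\Delta^2,\qquad
\rho^\dagger=-2k_1k_2k_3(k_1^2+k_1k_2+k_2^2)-\eps\Delta^2 .
\end{equation}

Both polynomials are irreducible. As quadratics in $l_2$ they are primitive, since the leading coefficient is $-\eps k_1^2$ and $k_1$ does not divide them. Their discriminants are not squares, since they contain $k_3$ to the first power.

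Neither polynomial depends on a single $\bk_i$ alone. So neither divides a denominator in $\Psi_2$, and congruences modulo $\rho$ or $\rho^\dagger$ make sense there. No nonzero function of $\bk_3$ alone, or of $k_1,k_2$ alone, is congruent to zero.

The next lemma says that $\omega$ is nondegenerate in the sense of \cite{ZS}.

\begin{lem}\label{L3}
If $A,C\in F(k,l)$ and $A(\bk_1)+A(\bk_2)\equiv C(\bk_3)\pmod\rho$, then $A$ is an $F$-linear combination of $1,k,l,\omega$.
\end{lem}

\begin{proof}
Put $k=\eps\kappa/2$ and $l=kv$, and regard $A$ as a function of $(\kappa,v)$. The hypersurface $\rho=0$ becomes $\kappa_1+\kappa_2=(v_2-v_1)^2$. It is parametrized by
\[
\kappa_{1,2}=\tfrac12s^2\pm\kappa,\qquad v_{1,2}=v\mp\tfrac12s .
\]
Then $k_3=\eps s^2/2$ and $l_3=\eps(s^2v-s\kappa)/2$. Both are annihilated by $E=s\partial_\kappa+\partial_v$. Hence $E$ annihilates $A(\bk_1)+A(\bk_2)$.

Let $A^+$ and $A^-$ be the even and odd parts of $A$ in $\kappa$, and put $Z=\frac12(s^2\partial_\kappa-s\partial_v)$. Taylor expansion in $s$ gives
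\[
E\,(\cosh Z\,A^++\sinh Z\,A^-)=0 .
\]
At order $s^0$ we get $A^+_v=0$. The expression in parentheses is then
\[
A^+-\tfrac12sA^-_v+\tfrac12s^2A^-_\kappa-\tfrac1{48}s^3A^-_{vvv}+O(s^4).
\]
At order $s$ we get $A^-_{vv}=2A^+_\kappa$, so $A^-_{vvv}=0$. At order $s^3$ we get $A^-_{\kappa\kappa}=0$. Since $A^-$ is odd in $\kappa$,
\[
A=c_0+c_1\kappa+c_2\kappa v+c_3(\kappa v^2+\tfrac12\kappa^2),\qquad c_i\in F.
\]
The last bracket equals $-2\omega$.
\end{proof}

\section{Search for the nonlocal symmetries of the CGB equation}

Let $\varphi$ be a symmetry that is not free. By Lemma \ref{L1} it is tame. We first find $\varphi_*$ and then $\varphi$.

By \eqref{det2}, the symbol $A=\varphi_*$ satisfies
\begin{equation}\label{V}
D_x^2\cdot(1\otimes A+A\otimes1)=\cL\cdot B+C(\bk_3)\quad\text{for some }B\in\Psi_2,\ C\in\Psi .
\end{equation}
The solutions $A\in\Psi$ of \eqref{V} form an additive group. It contains every symbol
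\begin{equation}\label{first}
A=X\cdot1+\lambda,\qquad X=\tau D_t+\xi D_x+\eta D_y,\qquad \tau,\xi,\eta,\lambda\in F .
\end{equation}
Indeed, for such $A$ we have $1\otimes A+A\otimes1=(X+2\lambda)\cdot(1\otimes1)$ by \eqref{leib}, and the operator $D_x^2(X+2\lambda)-\cL D_x\circ\tau$ is spatial.

Conversely, let $A\ne0$ satisfy \eqref{V} and have leading term $A_0$. The left side of \eqref{V} has the nonzero leading term $k_3^2(A_0(\bk_1)+A_0(\bk_2))$. The leading terms of $\cL\cdot B$ and $C(\bk_3)$ cannot cancel, because the first is congruent to zero modulo $\rho$ and the second is not. So neither has weight greater than that of the left side.

Comparing terms of that weight shows that $A_0(\bk_1)+A_0(\bk_2)$ is congruent to a function of $\bk_3$. By Lemma \ref{L3} and homogeneity, $A_0$ is an $F$-multiple of $\omega$, $l$, $k$ or $1$. Subtracting the same multiple of $H$, $D_y$, $D_x$ or $1$ gives a solution of \eqref{V} of lower weight. After at most four steps nothing remains. Hence $\varphi_*$ has the form \eqref{first}.

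We now turn to \eqref{det1}. It says that $\cL(X+\lambda)+D_x^2\circ\varphi$ annihilates $1$. Thus
\begin{equation}\label{op}
[\cL,X+\lambda]+D_x^2\circ\varphi=\nu\cL
\end{equation}
for some $\nu\in\cD$. The left side has order at most three, so $\nu\in F$.

The terms of order three in \eqref{op} give $\tau_x=\eta_x=0$ and $\nu=3\xi_x$. The coefficients of $D_tD_y$, $D_y^2$, $D_tD_x$ and $D_t$ give, in turn,
\[
\tau_y=0,\qquad 2\eta_y=3\xi_x,\qquad \tau_t=2\xi_x,\qquad \lambda_x=0 .
\]
Writing a dot for $D_t$, we have
\begin{equation}\label{xieta}
\begin{gathered}
\xi=\tfrac12\dot\tau x+\xi_0,\qquad \eta=\tfrac34\dot\tau y+\eta_0,\\
\tau_x=\tau_y=\eta_{0,x}=\eta_{0,y}=\xi_{0,x}=0 .
\end{gathered}
\end{equation}
The coefficient of $D_x^2$ then determines $\varphi$:
\begin{equation}\label{phi}
\begin{gathered}
\varphi=X(u)+\tfrac12\dot\tau u+\zeta,\qquad \zeta=-\tfrac12\ddot\tau x-S,\\
S=\xi_{0,t}+b\xi_{0,y}-X(c)-\tfrac12\dot\tau c .
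\end{gathered}
\end{equation}
The functions $\tau,\dot\tau,\xi,\eta,\zeta$ are annihilated by $D_x^2$, so their Fr\'echet derivatives vanish. Hence $\varphi_*=X\cdot1+\frac12\dot\tau$, and comparison with \eqref{first} gives $\lambda=\frac12\dot\tau$.

Since $[D_x^2\circ u,X+\lambda]=D_x^2\circ(2\lambda u-X(u))$, equation \eqref{op} reduces to
\begin{equation}\label{op0}
[\cL_0,X+\lambda]+D_x^2\circ\zeta=3\lambda\cL_0 .
\end{equation}
Its remaining coefficients, those of $D_y$, $D_xD_y$, $D_x$ and $1$, are
\begin{subequations}\label{sys}
\begin{align}
&X(a)+\tfrac34\dot\tau a=0,\label{sa}\\
&2\eps\xi_{0,y}=X(b)+\tfrac14\dot\tau b-\eta_t,\label{sb}\\
&\eps\xi_{0,yy}+a\xi_{0,y}=0,\label{sc}\\
&X(f)+\tfrac32\dot\tau f=0.\label{sd}
\end{align}
Finally, apply \eqref{op0} to $u$ and use \eqref{CGB} and $(X+4\lambda)D_x^2=D_x^2(X+2\lambda)$. The result is $\cL_0(X+\lambda)u=-D_x^2(u\varphi)$. Thus $\cL\varphi=\cL_0\zeta$, and $\cL\varphi=0$ is equivalent to
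\begin{equation}\label{se}
f\ddot\tau=0,\qquad \tfrac12\dddot\tau+\eps S_{yy}+aS_y+fS=0 .
\end{equation}
\end{subequations}
Conversely, \eqref{xieta}, \eqref{phi} and \eqref{sys} imply \eqref{op0}, and then $\cL\varphi=0$.

The system \eqref{sys} is the determining system for the point symmetries
\begin{equation}\label{vf}
\hat{\mathbf V}=\tau\partial_t+\xi\partial_x+\eta\partial_y+\bigl(-\tfrac12\dot\tau u+\tfrac12\ddot\tau x+S\bigr)\partial_u
\end{equation}
found in \cite[(3.2)--(3.9)]{G}, and $-\varphi$ is the characteristic of \eqref{vf}. We have proved our main result.

\begin{thm}\label{T1}
Let $a,b,c,f$ be arbitrary. In any covering of the CGB equation, the symmetries that are not free are exactly the functions \eqref{phi} whose coefficients satisfy \eqref{xieta} and \eqref{sys}. They are characteristics of Lie point symmetries.
\end{thm}

We add three remarks.
\begin{enumerate}
\item Nonlocal variables can enter $\tau,\eta_0,\xi_0$, but only as parameters. On each solution of the covering system these become ordinary functions $\tau(t)$, $\eta_0(t)$, $\xi_0(y,t)$ satisfying \eqref{sys}.

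\item For a local function $g$, \eqref{iso} shows that $g_*=0$ implies $dg=0$. So for a local $\varphi$ the coefficients depend on the independent variables only. Every generalized symmetry of \eqref{GB}, of any order, is therefore equivalent to a point symmetry.

\item Suppose $\varphi$ is built from local functions by finitely many algebraic operations and applications of $D_x^{\pm1}$ and $D_y^{\pm1}$. Each step preserves the property that some nonzero spatial operator sends the differential into $\Omega_0$. By Lemma \ref{L1}(iv), $\varphi$ is tame. The theorem thus covers the quasi-local symmetries of \cite{MY}. It also covers symmetries of squared eigenfunction type, since wave functions are tame.
\end{enumerate}

\section{Cosymmetries and pseudopotentials of the CGB equation}

\subsection{Cosymmetries}
Let $\psi$ be a tame cosymmetry, and suppose that $\psi_{xx}\ne0$. By \eqref{det1}, $A=\psi_*$ is nonzero. If $A_0$ is its leading term, that of $\cL^\dagger\cdot A$ is
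\[
(k\omega-k^3+\eps l^2)A_0=-2k^3A_0 .
\]
Hence $A_0=\psi_{xx}/(2k^3)$. Equation \eqref{det2} reads
\[
\cL^\dagger\cdot B=(D_x\circ A\circ D_x)(\bk_3)-1\otimes(D_x^2\circ A)-(D_x^2\circ A)\otimes1 .
\]
The leading term on the right is
\[
\frac{\psi_{xx}}2\Bigl(\frac1{k_3}-\frac1{k_1}-\frac1{k_2}\Bigr)
=-\psi_{xx}\,\frac{k_1^2+k_1k_2+k_2^2}{2k_1k_2k_3}.
\]
This is not congruent to zero modulo $\rho^\dagger$, whereas the leading term on the left is. The contradiction shows that $\psi_{xx}=0$. Substituting in $\cL^\dagger\psi=0$, we obtain the following theorem.

\begin{thm}\label{T2}
In any covering of the CGB equation, the cosymmetries that are not free are exactly the functions $\psi=\alpha x+\beta$ with $\alpha_x=\beta_x=0$ and
\begin{equation}\label{cos}
\eps\alpha_{yy}-(a\alpha)_y+f\alpha=0,\qquad
\eps\beta_{yy}-(a\beta)_y+f\beta=-\alpha_t-(b\alpha)_y .
\end{equation}
\end{thm}

If $\psi$ is local, then $\alpha$ and $\beta$ are functions of $(y,t)$, by remark 2 above. Each such $\psi$ is the multiplier of a conservation law. Indeed, its product with the left side of \eqref{CGB} differs by a divergence from $u\cL_0^\dagger\psi+\frac12u^2\psi_{xx}=0$. Since every multiplier restricts to a cosymmetry, \eqref{cos} gives the multipliers of the local conservation laws of all orders. Multipliers of this kind appear for particular coefficients in \cite{HN}.

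\subsection{Pseudopotentials}
The CGB equation always has the covering
\begin{equation}\label{pot}
u=w_{xx},\qquad \cL_0w+\tfrac12w_{xx}^2=0 ,
\end{equation}
in which $w$ is tame and $w_*=D_x^{-2}$. The linearization of the second equation is $\cM=\cL_0+uD_x^2$. In any covering we have
\begin{equation}\label{M}
\cL D_x^2=D_x^2\cM,\qquad \cM\cdot D_x^{-2}=0\quad\text{in }\Psi .
\end{equation}
We shall show that $w$ accounts for all the nonlocality in Fr\'echet derivatives of tame functions.

The order filtration of $\cD$ has as its graded ring a polynomial ring in three variables over $F$. The dimension of a finitely generated $\cD$-module is its degree of growth with respect to a good filtration. We use the following standard fact \cite[Appendix D]{HTT}. For a nonzero finitely generated left module $N$, the right modules $\Ext^j_\cD(N,\cD)$ are finitely generated and satisfy
\begin{equation}\label{ext}
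\Ext^j_\cD(N,\cD)=0\ \text{ for }j<3-\dim N,\qquad \dim\Ext^j_\cD(N,\cD)\le3-j .
\end{equation}

Let $g$ be any tame function, and put
\[
A=g_*,\qquad N=(\cD\cdot A+\cD\cdot1)/\cD\cdot1=\cD/I,
\]
where $I$ is the annihilator of the class of $A$. If $N=0$, then $A\in\cD\cdot1\subset\cD\cdot D_x^{-2}$. Assume $N\ne0$. Tameness gives $\dim N\le1$. Hence $I$ contains a nonzero spatial operator, and $\Ext^1_\cD(N,\cD)=0$.

Choose a free resolution
\[
\cD^{n_3}\xrightarrow{\ \mathbf T\ }\cD^{n_2}\xrightarrow{\ \mathbf S\ }\cD^{n_1}\xrightarrow{\ \mathbf P\ }\cD\longrightarrow N\longrightarrow0 ,
\]
in which row vectors are multiplied on the right by the matrices shown. The entries of the column $\mathbf P$ generate $I$. The modules $\Ext^j_\cD(N,\cD)$ are the cohomology of left multiplication by $\mathbf P,\mathbf S,\mathbf T$ on columns.

There is a column $\mathbf Q$ over $\cD$ with $\mathbf P\cdot A=\mathbf Q\cdot1$. Since $\mathbf{SP}=0$, the column $\mathbf{SQ}$ annihilates $1$. Therefore
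\begin{equation}\label{SQ}
\mathbf{SQ}=\mathbf C\cL
\end{equation}
for a column $\mathbf C$. From $\mathbf{TS}=0$ we get $\mathbf{TC}=0$, because $\cD$ is a domain. So $\mathbf C$ defines a class $[\mathbf C]\in\Ext^2_\cD(N,\cD)$, and \eqref{SQ} says that $[\mathbf C]\cL=0$.

We next realize this class as a cosymmetry. Make $\mathcal E=[\mathbf C]\cD$ a left module by letting $R$ act as right multiplication by $R^\dagger$. Choose an $F$-basis $e_i$ of $\mathcal E$. Enlarge the covering by new coordinates $\hat z_i$, and set $D\hat z_i=\sum c_{ij}\hat z_j$ whenever $De_i=\sum c_{ij}e_j$. The module axioms guarantee that the extended total derivatives commute. The map $e_i\mapsto\hat z_i$ embeds $\mathcal E$, as a $\cD$-module, in the functions on the new covering.

The image $\psi$ of $[\mathbf C]$ satisfies $\cL^\dagger\psi=0$. By \eqref{ext}, $\dim\mathcal E\le1$, so $R\psi=0$ for some nonzero $R=\sum r_\alpha D^\alpha\in\cS$. Then
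\[
R\,d\psi=-\sum(D^\alpha\psi)\,dr_\alpha ,
\]
and $\psi$ is tame by Lemma \ref{L1}(iv). Theorem \ref{T2} gives $\psi_{xx}=0$. This means that $[\mathbf C]D_x^2=0$, that is, $\mathbf CD_x^2=\mathbf{SY}$ for a column $\mathbf Y$.

By \eqref{SQ} and \eqref{M},
\[
\mathbf S(\mathbf QD_x^2-\mathbf Y\cM)=\mathbf C(\cL D_x^2-D_x^2\cM)=0 .
\]
Since $\Ext^1_\cD(N,\cD)=0$, there is a $Z\in\cD$ with $\mathbf QD_x^2-\mathbf Y\cM=\mathbf PZ$. Acting on $D_x^{-2}$, we obtain
\[
\mathbf P\cdot A=\mathbf Q\cdot1=\mathbf P\cdot(Z\cdot D_x^{-2}).
\]
Thus $I$ annihilates $A-Z\cdot D_x^{-2}$. Because $I$ contains a nonzero spatial operator and $\Psi$ is a skew field, this difference is zero.

\begin{thm}\label{T3}
For every tame function $g$ on any covering of the CGB equation, there is a differential operator $Z\in\cD$ such that $g_*=Z\cdot D_x^{-2}$.
\end{thm}

The example $g=w$ shows that the exponent $-2$ cannot be improved.

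\section{Applications and conclusions}

\subsection{Lax pairs}
Any equation has fake Lax pairs \cite{CN}, so the most that can be proved is that all pairs are trivial in a definite sense. Consider a linear system of Zakharov--Shabat form,
\begin{equation}\label{lax}
\Phi_y=\sU\Phi,\qquad \Phi_t=\sV\Phi,\qquad \sU_t-\sV_y+[\sU,\sV]=0 .
\end{equation}
Here $\sU$ and $\sV$ are square matrices of differential operators in $D_x$, of any size and order. Their coefficients are tame functions on some covering and may depend on a spectral parameter. Adjoining the coordinates $\Phi_j=D_x^j\Phi$ gives a larger covering, on which $\Phi$ is tame.

The symbols $D^J\cdot D_x^{-2}$, $J\in\cJ$, have linearly independent leading terms. They therefore form a basis of $\cD\cdot D_x^{-2}\cong\cD/\cD\cM$. By Theorem \ref{T3} there is a unique finite expansion
\[
\Phi_*=\sum_{J\in\cJ}g_J\,D^J\cdot D_x^{-2}.
\]
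We claim that the columns $g_J$ are linear in the $\Phi_j$.

The Fr\'echet derivative of $\Phi_y=\sU\Phi$ is an equation
\[
(D_y-\sU)\circ\Phi_*=\Theta[\Phi],
\]
whose right side is linear in the $\Phi_j$. The rows of $D_y-\sU$ are left linearly independent over $\cS$, as one sees by comparing highest powers of $D_y$. This matrix is therefore invertible over $\cQ$.

Adjoin a second copy $\tilde\Phi$ of $\Phi$. The derivation $\partial=\sum_j\tilde\Phi_j\,\partial/\partial\Phi_j$, summed also over components, commutes with the total derivatives. Applying it to the coefficients of symbols gives
\[
(D_y-\sU)\circ\partial\Phi_*=\Theta[\tilde\Phi]=(D_y-\sU)\circ\tilde\Phi_* .
\]
Hence $\partial\Phi_*=\tilde\Phi_*$, and so $\partial g_J=g_J[\tilde\Phi]$. The left side is linear in the $\tilde\Phi_j$, which proves the claim. Thus $g_J=\Gamma_J\Phi$, where the $\Gamma_J$ are matrix differential operators in $D_x$ with coefficients on the original covering.

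Now let $\delta w$ be any solution of $\cM\,\delta w=0$, so that $\delta u=(\delta w)_{xx}$ solves the linearized equation. For tame $g$ with $g_*=Z\cdot D_x^{-2}$, put $\delta g=Z\,\delta w$. For local $g$ this is the ordinary variation. The operation $\delta$ is a derivation that commutes with the total derivatives, and
\[
\delta\Phi=\Gamma\Phi,\qquad \Gamma=\sum_J(D^J\delta w)\,\Gamma_J .
\]
Applying $\delta$ to \eqref{lax} and using the independence of the $\Phi_j$, we arrive at the following result.

\begin{thm}\label{T4}
For every Lax pair \eqref{lax} of the CGB equation, there is a matrix differential operator $\Gamma$ in $D_x$, whose coefficients are linear differential expressions in $\delta w$, such that
\begin{equation}\label{gauge}
\delta\sU=\Gamma_y+[\Gamma,\sU],\qquad \delta\sV=\Gamma_t+[\Gamma,\sV].
\end{equation}
Thus every variation of the solution acts on the pair as an infinitesimal gauge transformation that is local in $\delta w$.
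\end{thm}

For comparison, the KP pair, with $\sU=D_x^2+u$, does not have this property. There the highest term of \eqref{gauge} would force the leading coefficient of $\Gamma$ to be annihilated by $D_x$ for all $\delta w$. This gives $\Gamma=0$, contradicting $\delta\sU=\delta u$.

\subsection{Virasoro symmetries}
Theorem \ref{T1} reduces the search for local or nonlocal Virasoro symmetries to the system \eqref{sys}. We show that this system imposes on $\tau$ a nontrivial linear ordinary differential equation of order at most three, which depends only on $a,b,c,f$. Below, $y$ is given a generic value after all differentiations. If $f\not\equiv0$, then $\ddot\tau=0$, so we assume $f\equiv0$.

\medskip\noindent{\bf Case 1.} $a\equiv0$.

Equations \eqref{sb} and \eqref{sc}, and one further $y$-derivative, give
\[
\tfrac34\ddot\tau=\tau b_{ty}+\dot\tau b_y+\eta b_{yy},\qquad
\tau b_{tyy}+\tfrac74\dot\tau b_{yy}+\eta b_{yyy}=0 .
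\]
If $b_{yy}\equiv0$, the first is a second order equation for $\tau$. If $b_{yy}\not\equiv0$ and $b_{yyy}\equiv0$, the second is a first order equation. Otherwise, eliminating $\eta$ gives a second order equation.

\medskip\noindent{\bf Case 2.} $a\not\equiv0$.

If $a_y\equiv0$, then \eqref{sa} is a first order equation. Otherwise
\[
\eta=-\frac{a_t\tau+\frac34a\dot\tau}{a_y}.
\]
The condition $\eta_y=\frac34\dot\tau$ is then a nontrivial equation of order at most one, unless $a=a_0/(y+\gamma(t))$ with $a_0$ constant. In that event \eqref{sb} gives
\[
\xi_{0,y}=-\tfrac38\eps(y+\gamma)\ddot\tau+(\text{terms in }\tau,\dot\tau).
\]
For $a_0\ne-\eps$, \eqref{sc} is a second order equation. For $a_0=-\eps$, the operator $\eps\partial_y+a$ annihilates $y+\gamma$. Then $S$ contributes no $\dddot\tau$ to \eqref{se}, which is a third order equation.

\medskip
The fields \eqref{vf} with $\tau=0$ form an ideal whose derived algebra is Abelian. A Virasoro algebra has no solvable ideal of finite codimension, so we obtain our last theorem.

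\begin{thm}\label{T5}
The symmetry algebra of the CGB equation has a solvable ideal of codimension at most three. In particular, it contains no Virasoro subalgebra.
\end{thm}

The bound is attained. For $a=-\eps/y$ and $b=c=f=0$, the system \eqref{sys} admits the fields
\begin{gather*}
\partial_t,\qquad t\partial_t+\tfrac12x\partial_x+\tfrac34y\partial_y-\tfrac12u\partial_u,\\
t^2\partial_t+\bigl(tx-\tfrac38\eps y^2\bigr)\partial_x+\tfrac32ty\,\partial_y+(x-tu)\partial_u ,
\end{gather*}
which span $\mathfrak{sl}(2,\mathbb R)$. For this equation \eqref{sa}--\eqref{sd} leave $\tau$ arbitrary, and only \eqref{se} restricts it. The argument in Section 4 of the preprint version of \cite{G} excludes the case $a_0=-\eps$ without using \eqref{se}, and so needs this supplement. Its conclusion is unaffected.

\subsection{Comments}
For every choice of analytic coefficients, equation \eqref{GB} has no higher symmetries, local or nonlocal. Its local conservation laws have multipliers independent of $u$, and its Lax pairs \eqref{lax} are trivial in the sense of \eqref{gauge}. The obstruction lies in the leading symbol \eqref{omega} and the quadratic term $uu_x$, which the variable coefficients cannot alter.

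These statements concern the general solution. They are compatible with integrable reductions, such as the reduction to the Burgers equation found in \cite{G}. Theorems \ref{T1} and \ref{T2} hold in all coverings, whereas Theorems \ref{T3} and \ref{T4} assume tameness and make no claim about nonlocal variables that depend on arbitrary functions of two arguments.

\end{document}
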